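\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[One formula for the monodromies of the magic manifold]
{One formula for the monodromies of the fibrations on the magic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20, 37E30, Secondary 57K32}
\keywords{pseudo-Anosov, train track representative, magic manifold, ribbon graph}

\begin{abstract}
Kin constructed the monodromy of every fibration on the magic manifold $N$ and, for primitive classes, a train track representative with Perron--Frobenius incidence matrix. We give a short proof of her theorem. From the coordinates of a fibered class we write down a ribbon graph, and we check that exchanging two of its edges reproduces the same graph with all indices raised by one. This yields the monodromy and its train track representative together, by a formula with no case distinctions.
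\end{abstract}
\maketitle

\section{Introduction}

The \emph{magic manifold} $N$ is the exterior of the alternating chain link $\mathcal C_3$ with three components. It is hyperbolic (see \cite{MP}), and it fibers over the circle in infinitely many ways. Our aim is to describe all of these fibrations by one formula. We begin with notation and background.

Let $\Phi$ be an orientation preserving homeomorphism of a compact oriented surface $F$, which may be disconnected. Its mapping torus is
$$\T_\Phi=F\times[0,1]\,/\,(p,1)\sim(\Phi(p),0),$$
with the product orientation. A class $a\in H_2(N,\partial N;\Z)$ is \emph{fibered} if, for some such $\Phi$, an orientation preserving homeomorphism $\T_\Phi\to N$ takes $[F]$ to $a$. Then $F$ is the \emph{fiber} and $\Phi$ is the \emph{monodromy} associated to $a$. The monodromy is determined by $a$ up to isotopy and conjugation \cite{Thurston}.

When $a$ is primitive, the fiber is connected and the mapping class of the monodromy is pseudo-Anosov. These mapping classes matter in the minimal dilatation problem: after boundary components are capped, they give many of the smallest known dilatations \cite{AD,KKT,KT,KT1}. Kin showed that all of them can be constructed.

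\begin{thm}[Kin {\cite[Theorem 1.2]{Kin}}]\label{thm_main}
There are algorithms which take a fibered class $a$ of $N$ and produce
\begin{enumerate}
\item the fiber $F_a$ and the monodromy $\Phi_a\colon F_a\to F_a$ associated to $a$;
\item if $a$ is primitive, a train track representative $\p_a\colon\tau_a\to\tau_a$ of $[\Phi_a]$ with Perron--Frobenius incidence matrix.
\end{enumerate}
\end{thm}

The proof in \cite{Kin} takes place in the mapping torus of a $3$-braid. Two branched surfaces carry the fibers, two more carry the suspended unstable foliation, and the train tracks are extracted from their intersections. Fried's theorem identifies the monodromies with first return maps, which are then computed from pictures in several cases.

We go in the opposite direction, starting from the answer. The track $\tau_a$ has four indexed families of edges $b_i,c_i,e_i,f_i$, and $F_a$ is its thickening. The map $\p_a$ raises each index by one, except on the last $e$-edge and the last $f$-edge, whose images are given in \eqref{eq_map}. Two edge exchanges show that this map comes from a homeomorphism of $F_a$ and, at the same time, that the track is invariant. Because $\p_a$ is nearly a shift, the group of its mapping torus has a presentation which does not depend on $a$, and this is the Wirtinger presentation of $\mathcal C_3$.

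Apart from the hyperbolicity of $N$, the proof quotes two classical results. Waldhausen's theorem turns the isomorphism of groups into a homeomorphism, and Thurston's computation of the norm of $N$ shows that no fibered class has been missed. No lemma of \cite{Kin} is used. Unlike Kin's argument, ours does not show how the different fibers sit in a common suspension flow, which Theorem~\ref{thm_main} does not require.

\begin{rem}
The closest precedent for our method is Hironaka's construction \cite{Hironaka} of a one-parameter family of small dilatation maps from short folding circuits of ribbon train tracks. Tracks made of infinitesimal polygons joined by real edges come from \cite{BH,KLS}; they are called standardly embedded in \cite{HT}. Our edge exchange is a version of the usual splitting move. The normalization $x\le y$ used below, and the fact that the monodromy is mostly a shift, already appear in \cite{Kin}. Eliminating shifted cells to get a mapping torus of bounded complexity is an idea of \cite{FLM,AR}. We do not know of an earlier appearance of the graph $\tau_a$ or of \eqref{eq_map} for general $a$.
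\end{rem}

\begin{rem}
There are general ways to pass from one fibration to the others in its cone. One can use the surfaces carried by the veering triangulation \cite{Agol,MT,LMT} or, at the level of graphs, the cross sections of a folded mapping torus \cite{DKL}. Both require an auxiliary complex, from which a section must be extracted for each class. For the Whitehead link exterior, a Dehn filling of $N$, Pinsky \cite{Pinsky} recently described all monodromies by summing surfaces inside one mapping torus.
\end{rem}

Section~\ref{sec_prelim} collects what we need about train tracks, mapping tori and the link $\mathcal C_3$. Theorem~\ref{thm_main} is proved in Section~\ref{sec_construction}. Section~\ref{sec_examples} specializes the formula to some classes of small dilatation.

\section{Preliminaries}\label{sec_prelim}

\subsection{Train tracks}

Paths are read from left to right, and $\bar P$ is the reverse of $P$. A \emph{ribbon graph} is a finite graph with a cyclic order on the ends of edges at each vertex. Replacing vertices by disks and edges by bands thickens it to a compact oriented surface, in which these orders are counterclockwise.

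A graph $\sigma$ in the interior of $F$ is a \emph{spine} if cutting $F$ along $\sigma$ leaves only collars of the components of $\partial F$. We call these the \emph{complementary annuli}. An isomorphism of ribbon graphs between two spines of $F$ extends over the complementary annuli to an orientation preserving homeomorphism of $F$.

A spine is \emph{smooth} if at each vertex the ends are tangent to one line, and so are divided between two sides. An edge path is \emph{smooth} if it crosses from one side to the other at each vertex that it passes through. A corner between adjacent ends on the same side is a \emph{cusp}. A smooth spine is a \emph{train track} if both sides of each vertex are occupied and each complementary annulus has at least one cusp.

We say that $\sigma'$ is \emph{carried} by $\sigma$ if it can be isotoped into a fibered neighborhood of $\sigma$ so as to be transverse to the ties. Collapsing the ties gives a \emph{carrying map} $\sigma'\to\sigma$, and carrying maps can be composed. Suppose that a train track $\tau$ carries $\Phi(\tau)$, with vertices going to vertices. Then the composite $\p\colon\tau\to\Phi(\tau)\to\tau$ is a \emph{train track representative} of $[\Phi]$. An edge is \emph{infinitesimal} if it is eventually periodic under $\p$, and \emph{real} otherwise.

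The \emph{incidence matrix} of $\p$ counts how often the image of each real edge passes over each real edge. It is the adjacency matrix of a directed graph, with one arrow $g\to g'$ for each passage of $\p(g)$ over $g'$. The matrix is \emph{Perron--Frobenius} if some power of it is positive. Equivalently, the directed graph is strongly connected and the lengths of its closed paths have greatest common divisor $1$.

An edge path \emph{turns left} if it leaves each vertex by the end which comes directly before its arrival end in the counterclockwise order. Such a path runs along the boundary of the complementary annulus on its left.

\begin{lem}[Edge exchange]\label{lem_exchange}
Let $P$ be a smooth path which turns left in a smooth spine $\sigma$ of $F$. Let $g$ be the first or the last edge of $P$, and suppose that $P$ passes over $g$ only once, counting both directions. Draw a new edge $g'$ alongside $P$ on its left, with the same endpoints, and delete $g$. The result is a smooth spine of $F$ carried by $\sigma$. The carrying map sends $g'$ to $P$ and fixes the other edges. In the counterclockwise orders, $g'$ starts directly after the initial end of $P$ and finishes directly before the terminal end of $P$.
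\end{lem}

\begin{proof}
The path $P$ goes at most once around the boundary of the annulus on its left, since otherwise both its first and its last edge would be repeated. So $g'$ can be drawn as an embedded arc which cuts a disk off this annulus. Exactly one side of $g$ faces the disk. Deleting $g$ therefore attaches the disk along an arc to an annulus, and the complement again consists of collars. Since $P$ is smooth, $g'$ can be drawn transverse to the ties of $\sigma$ and tangent to $P$ at its ends. The last assertion says that $g'$ lies on the left of $P$.
\end{proof}

\subsection{Recognizing a mapping torus}

We use the following case of Waldhausen's theorem.

\begin{thm}[{\cite[Corollary 6.5]{Waldhausen}}]\label{thm_W}
Let $M$ and $M'$ be compact, connected, orientable, irreducible $3$-manifolds whose boundaries are nonempty unions of incompressible tori. If an isomorphism $\pi_1M\to\pi_1M'$ sends the group of each boundary torus into a conjugate of the group of a boundary torus, then it is induced by a homeomorphism.
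\end{thm}

When $M'=N$, the condition on the isomorphism is automatic: since $N$ is hyperbolic, every subgroup $\Z^2$ of $\pi_1N$ is conjugate into the group of a boundary torus.

\subsection{The group and the fibered classes of $N$}

We fix a diagram of $\mathcal C_3$. On a sphere, take three equal round disks with centers equally spaced on the equator, such that any two overlap and no point lies in all three. Orient their boundaries counterclockwise and call them $K_i$ $(i\in\Z/3)$, with $K_{i+1}$ to the west of $K_i$. Let $K_{i+1}$ pass over $K_i$ at their northern crossing and under it at their southern crossing. The diagram is alternating, and its six crossings are positive. (Using the mirror image would only reverse the orientation of every fiber.)

Let $\mu_i$ and $\nu_i$ be the Wirtinger generators of the arcs through the northernmost and the southernmost point of $K_i$. Put
$$w_i=\mu_{i+1}\,\mu_i^{-1}\,\mu_{i-1}.$$

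\begin{lem}\label{lem_group}
We have $\pi_1N=\langle\,\mu_1,\mu_2,\mu_3\mid[\mu_2,w_2],\ [\mu_3,w_3]\,\rangle$, and $\ell_i=w_i\mu_i$ is the longitude of $K_i$.
\end{lem}

\begin{proof}
Starting from its northernmost point, $K_i$ passes under $\mu_{i+1}$ and then under $\nu_{i-1}$. Hence its longitude is $\ell_i=\mu_{i+1}\nu_{i-1}$, and the Wirtinger relations are
$$\nu_i=\mu_{i+1}^{-1}\mu_i\mu_{i+1},\qquad \mu_i=\nu_{i-1}^{-1}\nu_i\nu_{i-1}.$$
The first three eliminate the $\nu_i$ and give $\ell_i=w_i\mu_i$. The other three then say that $\mu_i$ commutes with $\ell_i$, or equivalently with $w_i$. As always, one Wirtinger relation may be dropped.
\end{proof}

We identify $H_2(N,\partial N;\Z)$ with $\operatorname{Hom}(\pi_1N,\Z)$ by duality, and write $a=(x,y,z)$ if $a$ takes the values $x,y,z$ on $\mu_1,\mu_2,\mu_3$. These are the coordinates of \cite{Kin}. Thurston \cite{Thurston} proved that a fibered class lies in the open cone over a top dimensional face of the unit ball of his norm. He also showed \cite[Example 3]{Thurston} that the unit ball of $N$ is the parallelepiped with vertices $\pm(1,0,0)$, $\pm(0,1,0)$, $\pm(0,0,1)$, $\pm(1,1,1)$. In other words,
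\begin{equation}\label{eq_norm}
\|a\|=\max\{|x+y-z|,\ |y+z-x|,\ |z+x-y|\}.
\end{equation}

\begin{lem}\label{lem_reduce}
Every permutation of the coordinates, and the map $a\mapsto-a$, is induced by an orientation preserving homeomorphism of $N$. These operations bring any fibered class to a class $(x,y,z)$ with
\begin{equation}\label{eq_reduced}
\max\{0,z\}<x\le y.
\end{equation}
\end{lem}

\begin{proof}
The six rotations of the sphere which permute the three disks preserve the oriented link and realize the permutations. The half-turn of $S^3$ about the equator exchanges north with south and over with under. It maps each $K_i$ to itself with reversed orientation, so it induces $a\mapsto-a$.

Choose the sign so that the median coordinate is nonnegative, and permute so that $z\le x\le y$. Then $x\ge0$ and $\|a\|=x+y-z$. If $x=0$ or $x=z$, the maximum in \eqref{eq_norm} is attained at least twice. In that case $a$ lies over an edge or a vertex of the unit ball, and is not fibered.
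\end{proof}

\section{Construction}\label{sec_construction}

Fix an integral class $a=(x,y,z)$ satisfying \eqref{eq_reduced}, and set
$$q=x-z,\qquad r=y-z,\qquad m=q+r,\qquad n=x+y-z.$$
These are positive integers, and
$$n=y+q=x+r=m+z,\qquad n+q=m+x.$$
We define $\tau_a$, $F_a$ and $\p_a$ in Section~\ref{sub_graph}, and $\Phi_a$ in Section~\ref{sub_homeo}. The two claims of Theorem~\ref{thm_main} are verified in Sections~\ref{sub_torus} and~\ref{sub_PF}.

\subsection{The graph $\tau_a$, the surface $F_a$ and the map $\p_a$}\label{sub_graph}

The vertices of $\tau_a$ are $B_i$ $(i\in\Z/y)$ and $C_i$ $(i\in\Z/m)$. For each integer $j$ we reserve a position at the vertex $C_j$, called \emph{slot} $j$. There are two families of \emph{short} edges,
$$b_i\colon B_i\to B_{i+r-x}\quad(i\in\Z/y),\qquad c_i\colon C_i\to C_{i+z}\quad(i\in\Z/m),$$
and two families of \emph{long} edges,
\begin{align*}
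&e_i\ \text{ from $B_i$ to slot $i$} &&(0\le i<y),\\
&f_i\ \text{ from slot $i+n$ to slot $i+y$} &&(0\le i<q).
\end{align*}
Each $B_i$ has one long end, and each of the slots $0,1,\dots,m+x-1$ is used exactly once. At every vertex, the counterclockwise order is
\begin{center}
outgoing short edge,\quad long ends by increasing slot,\quad incoming short edge.
\end{center}
Let $F_a$ be the thickening of this ribbon graph. There are as many short edges as vertices, so $\chi(F_a)=-n$.

We smooth $\tau_a$ by putting the short ends on one side of each vertex and the long ends on the other. Both sides are occupied, and a path is smooth exactly when its edges are alternately long and short.

For $0\le j<n$ define a smooth path $E_j$ from $B_j$ to slot $j$ by
$$E_j=e_j\quad(0\le j<y),\qquad E_{j+y}=E_j\,c_j\,f_j\quad(0\le j<q).$$
This makes sense because $C_{j+z}=C_{j+n}$. The map $\p_a\colon\tau_a\to\tau_a$ raises the index of every vertex and every edge by one, with two exceptions:
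\begin{equation}\label{eq_map}
\boxed{\ \p_a(e_{y-1})=e_0\,c_0\,f_0,\qquad
\p_a(f_{q-1})=\bar E_x\,b_x\,E_r\,c_r\,\bar f_0.\ }
\end{equation}

\subsection{The homeomorphism $\Phi_a$}\label{sub_homeo}

\begin{prop}\label{prop_homeo}
Two edge exchanges turn $\tau_a$ into a smooth spine $\tau_a'$ of $F_a$ which is a copy of $\tau_a$ with all indices raised by one. Let $\Phi_a\colon F_a\to F_a$ be the extension of this isomorphism $\tau_a\to\tau_a'$. Then $\Phi_a(\tau_a)$ is carried by $\tau_a$, and the composite $\tau_a\to\Phi_a(\tau_a)\to\tau_a$ is $\p_a$.
\end{prop}

\begin{proof}
By our choice of cyclic orders, the following are left turns: arriving at the lowest long end of a vertex and leaving by the outgoing short edge; arriving by the incoming short edge and leaving from the highest long end. The slots at one vertex differ by multiples of $m$, and the used slots are $0,\dots,m+x-1$. So for a used slot $j$,
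\begin{equation}\label{eq_slots}
\text{$j$ is lowest at its vertex if $j<m$,\quad and highest if $j\ge x$.}
\end{equation}

\emph{First exchange.} Slot $0$ is lowest and slot $n$ is highest, so the smooth path $e_0c_0f_0$ turns left. Use Lemma~\ref{lem_exchange} to replace $e_0$ by an edge $e_y$ alongside this path. The new edge starts at $B_0=B_y$ and finishes directly below the terminal end of $f_0$. From now on, slot $y$ means the end of $e_y$.

In the new spine, the slots $1,\dots,m-1$ are still lowest and the slots $j\ge n$ are still highest. The terminal end of $f_0$ is also still highest at $C_y$, by \eqref{eq_slots} and the hypothesis $y\ge x$.

\emph{Second exchange.} For $1\le j<n$ define paths $E'_j$ in the new spine by
$$E'_j=e_j\quad(1\le j\le y),\qquad E'_{j+y}=E'_j\,c_j\,f_j\quad(1\le j<q).$$
They avoid $f_0$, and the carrying map sends $E'_j$ to $E_j$. They turn left, because for $1\le j<q$ slot $j$ is lowest and slot $j+n$ is highest. Now consider the smooth path
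$$P=\bar e_x\,b_x\,E'_r\,c_r\,\bar f_0,$$
which runs from slot $x$ to slot $n$. It turns left at $B_x$ and at $B_r$, where there is only one long end. It turns left on entering $c_r$, because $r<m$. It turns left on leaving $c_r$, because $c_r$ ends at $C_{r+z}=C_y$, where the terminal end of $f_0$ is highest. Since $P$ passes over $f_0$ only once, Lemma~\ref{lem_exchange} lets us replace $f_0$ by an edge $f_q$ alongside $P$. Call the resulting spine $\tau_a'$.

The edge $f_q$ starts directly above slot $x$, which is the position of slot $x+m=q+n$. It finishes in the position vacated by the initial end of $f_0$, which is slot $n=q+y$. Thus $\tau'_a$ has the same short edges as $\tau_a$, and its long edges are
\begin{align*}
&e_i\ \text{ from $B_i$ to slot $i$} &&(1\le i\le y),\\
&f_i\ \text{ from slot $i+n$ to slot $i+y$} &&(1\le i\le q),
\end{align*}
with the ends ordered by the same rule. Hence raising all indices by one is an isomorphism $\tau_a\to\tau'_a$ of smooth ribbon graphs. The composite of the two carrying maps sends $e_y$ to $e_0c_0f_0$ and $f_q$ to $\bar E_xb_xE_rc_r\bar f_0$, and fixes the other edges. This is \eqref{eq_map}.
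\end{proof}

\subsection{The mapping torus of $\Phi_a$}\label{sub_torus}

\begin{prop}\label{prop_torus}
There is an orientation preserving homeomorphism $\T_{\Phi_a}\to N$ which takes $[F_a]$ to $a$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_homeo}, $\T_{\Phi_a}$ is homotopy equivalent to the mapping torus $X$ of $\p_a$, compatibly with the projections to the circle. The complex $X$ is obtained from $\tau_a$ by adding an edge from each vertex to its image, and a $2$-cell for each edge of $\tau_a$. The added edges form one circle through the $B_i$ and another through the $C_i$, so $X$ is connected. We denote all of them by $t$; a path $t^j$ $(j\in\Z)$ is determined by either of its endpoints. The $2$-cell of an edge $g$ imposes the relation $t^{-1}g\,t=\p_a(g)$ between paths.

In each of the four families, the relations of all edges but the last say that
$$g_i=t^{-i}g_0\,t^i\qquad(g=b,c,e,f).$$
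We use them to eliminate the edges of nonzero index. The relations of $b_{y-1}$, $c_{m-1}$ and $e_{y-1}$ become
\begin{equation}\label{eq_three}
t^{-y}b_0\,t^y=b_0,\qquad t^{-m}c_0\,t^m=c_0,\qquad t^{-y}e_0\,t^y=e_0c_0f_0.
\end{equation}
The third of these gives $E_j=t^{-j}e_0t^j$, by induction on $j$. So the relation of $f_{q-1}$ becomes
\begin{equation}\label{eq_fourth}
t^{-q}f_0\,t^q=t^{-x}\,\bar e_0\,b_0\,t^{x-r}\,e_0\,c_0\,t^r\,\bar f_0.
\end{equation}

What remains of the $1$-skeleton is the two $t$-circles together with $b_0,c_0,e_0,f_0$. Contract $e_0$ to a base point. The group of the resulting graph is free on the loops
\begin{gather*}
s=t^y,\quad b=b_0\,t^{x-r}\qquad\text{at }B_0,\\
u=t^m,\quad c=c_0\,t^{-z},\quad f=t^zf_0\,t^{-y}\qquad\text{at }C_0.
\end{gather*}
Multiply the relations \eqref{eq_three} on the right by $t^{x-r}$, $t^{-z}$ and $t^{-y}$ respectively. Multiply \eqref{eq_fourth} on the left by $t^x$ and on the right by $t^{-z}$. We obtain
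$$\pi_1X=\langle\, s,u,b,c,f\mid [s,b]=[u,c]=1,\ \ s^{-1}=cf,\ \ fu=bcf^{-1}\,\rangle .$$
Put $\mu_1=f^{-1}b$, $\mu_2=s$ and $\mu_3=c^{-1}$. The last two relations eliminate $f$ and $u$, and we find
$$f=\mu_3\mu_2^{-1},\qquad b=\mu_3\mu_2^{-1}\mu_1=w_2,\qquad u=\mu_1\mu_3^{-1}\mu_2\mu_3^{-1}=w_3\mu_3^{-1}.$$
The first two relations now read $[\mu_2,w_2]=[\mu_3,w_3]=1$. By Lemma~\ref{lem_group} we have an isomorphism $\pi_1\T_{\Phi_a}\to\pi_1N$.

The components of $F_a$ are permuted transitively by $\Phi_a$, so each has negative Euler characteristic. Hence $\T_{\Phi_a}$ is irreducible and is bounded by incompressible tori. By Theorem~\ref{thm_W}, the isomorphism is induced by a homeomorphism $h\colon\T_{\Phi_a}\to N$.

To see that $h$ preserves orientation, note that each cycle of $b$-edges has a complementary annulus on its right, so it is parallel to a component of $\partial F_a$ with the boundary orientation. These cycles sweep out a torus parallel to a component of $\partial\T_{\Phi_a}$. On it the directions $(b_0,t)$, and hence the basis $(b,s)$, give the boundary orientation. The image of this basis is $(\ell_2\mu_2^{-1},\mu_2)$. Like $(\ell_2,\mu_2)$, it gives the boundary orientation of $N$.

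Finally, the class dual to $F_a$ is the exponent sum of $t$. Its values on $\mu_1,\mu_2,\mu_3$ are $(y-z)+(x-r)=x$, $y$ and $z$. Thus $h$ takes $[F_a]$ to $a$.
\end{proof}

\subsection{The train track representative}\label{sub_PF}

\begin{prop}\label{prop_PF}
The spine $\tau_a$ is a train track, and $\p_a$ is a train track representative of $[\Phi_a]$ whose real edges are the $n$ long edges. If $a$ is primitive, its incidence matrix is Perron--Frobenius.
\end{prop}

\begin{proof}
The map $\p_a$ permutes the short edges, so they are infinitesimal. It sends each long edge to a smooth path which begins and ends with a long edge, so it takes smooth paths to smooth paths. Every long edge is eventually shifted to $e_{y-1}$ or $f_{q-1}$ and is then lengthened. Hence the number of edges in its iterated images tends to infinity, and the long edges are real.

Suppose that some complementary annulus has no cusp. Its boundary on $\tau_a$ is then a smooth closed path $\gamma$, which must contain a long edge. The closed paths $\p_a^j(\gamma)$ are smooth, hence cyclically reduced, and their lengths tend to infinity. So they represent infinitely many free homotopy classes. This is impossible, because $\Phi_a$ permutes the components of $\partial F_a$. Thus $\tau_a$ is a train track, and $\p_a$ represents $[\Phi_a]$ by Proposition~\ref{prop_homeo}.

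By \eqref{eq_map}, the directed graph of $\p_a$ contains the two cycles
$$e_0\to\cdots\to e_{y-1}\to e_0,\qquad f_0\to\cdots\to f_{q-1}\to f_0.$$
It also contains the arrows $e_{y-1}\to f_0$ and $f_{q-1}\to e_i$, where $e_i$ is the first edge of $E_x$, so that $i\equiv x\pmod y$. Hence it is strongly connected and has closed paths of lengths $y$, $q$ and $q+y-i$. Their greatest common divisor is $\gcd(y,x-z,x)=\gcd(x,y,z)$, which is $1$ when $a$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Given a fibered class, change its sign and sort its coordinates so that \eqref{eq_reduced} holds. By Lemma~\ref{lem_reduce} this is possible and does not change the monodromy. Build $\tau_a$ and $F_a$ as in Section~\ref{sub_graph}, and build $\Phi_a$ by the two exchanges of Proposition~\ref{prop_homeo}. By Proposition~\ref{prop_torus}, $F_a$ and $\Phi_a$ are the fiber and the monodromy, which proves (1). By Proposition~\ref{prop_PF}, the map $\p_a$ of \eqref{eq_map} satisfies (2).
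\end{proof}

\begin{rem}\label{rem_dilatation}
The dilatation can be read off as well. Let $a$ be primitive, and let $\lambda>1$ solve
\begin{equation}\label{eq_poly}
(\lambda^y-1)(\lambda^q-1)=\lambda^x+\lambda^r.
\end{equation}
A solution exists because the left side vanishes at $1$ and has the larger degree. Give $e_i$ the length $\lambda^i$, give $f_i$ the length $\lambda^i(\lambda^y-1)$, and give the short edges length $0$. Then $E_j$ has length $\lambda^j$, and by \eqref{eq_map} the map $\p_a$ multiplies every length by $\lambda$. So $\lambda$ is the Perron--Frobenius eigenvalue. The standard construction \cite[Section 3.4]{BH}, which replaces the real edges by rectangles, turns $\p_a$ into the pseudo-Anosov representative of $[\Phi_a]$, with dilatation $\lambda$. Equation \eqref{eq_poly} agrees with the polynomial found by Kin and Takasawa \cite{KT}.
\end{rem}

\section{Some pseudo-Anosovs with small dilatation}\label{sec_examples}

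\subsection{Two single classes}

\begin{ex}
For $a=(1,1,0)$ the short edges $b_0,c_0,c_1$ are three loops, joined in a row by $e_0$ and $f_0$. The fiber is a sphere with four holes, and
$$\p_a(e_0)=e_0c_0f_0,\qquad \p_a(f_0)=\bar f_0\bar c_0\bar e_0\,b_0\,e_0c_0f_0\,c_1\bar f_0.$$
The incidence matrix is $\left(\begin{smallmatrix}1&2\\1&3\end{smallmatrix}\right)$, and $\lambda=2+\sqrt3$. This is the fibration from which the construction in \cite{Kin} starts.
\end{ex}

\begin{ex}
For $a=(20,22,13)$ we have $q=7$, $r=9$, $m=16$ and $n=29$. The $b$-edges form eleven bigons and the $c$-edges form one $16$-gon. The map $\p_a$ is the shift except for
$$e_{21}\mapsto e_0c_0f_0,\qquad f_6\mapsto\bar e_{20}\,b_{20}\,e_9\,c_9\,\bar f_0.$$
There are five further complementary annuli, each with four cusps. So $F_a$ has $17$ boundary components and genus $7$. Equation \eqref{eq_poly} becomes
$$(\lambda^{11}+1)(\lambda^{18}-\lambda^{11}-\lambda^9-\lambda^7+1)=0.$$
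By \cite{AD,KT1,LT}, capping the boundary gives a pseudo-Anosov of least dilatation among those with orientable invariant foliations on the closed surface of genus $7$.
\end{ex}

\subsection{Infinite families}

The following sequences of classes are taken from \cite[Section 4]{Kin}; here $g,k\ge2$. Since $e_{y-1}$ always maps to $e_0c_0f_0$, we list only the image of $f_{q-1}$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
a & q & \p_a(f_{q-1})\\ \hline
(g,\,2g+2,\,1) & g-1 & \bar e_g\,b_g\,e_{2g+1}\,c_{2g+1}\,\bar f_0\\
(2g+6,\,2g+8,\,g+6) & g & \bar e_{2g+6}\,b_{2g+6}\,e_{g+2}\,c_{g+2}\,\bar f_0\\
(k-1,\,k,\,0) & k-1 & \bar e_{k-1}\,b_{k-1}\,e_0c_0f_0\,c_k\,\bar f_0\\
(k-1,\,k,\,1-2k) & 3k-2 & \bar e_{k-1}b_{k-1}e_{k-1}c_{k-1}f_{k-1}c_{2k-1}f_{2k-1}c_{3k-1}\bar f_0
\end{array}
$$

\end{document}
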